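\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Extensive barrier between native and denatured phases in a single protein-like molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nucleation theory limits the barrier for folding and unfolding of a
chain of $N$ monomers to order $N^{2/3}$, and topological constraints
have been argued to keep the unfolding barrier this high at finite
overheating. We prove that the barrier can be of order $N$. We consider
a strongly cooperative Go model on the cubic lattice, with any compact
native fold that is traversed by strands in all three directions. Such
a molecule cannot melt partially unless it forms an extensive interface
or stretches its denatured part by an extensive amount. All phase
segregated states are therefore exponentially rare. In a temperature
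interval independent of $N$, both folding and unfolding take a time of
at least $\exp[cN]$, even when the initial phase has exponentially
small equilibrium probability. The power of $N$ is optimal. The bound
allows for free chain ends and surface nucleation, and it remains valid
if the chain may pass through itself.
\end{abstract}

\maketitle

The transition between the native and denatured states of a protein is
of the all-or-none type, and it is generally thought to proceed by
nucleation. If the two phases coexist inside the molecule along the
way, then only their interface has to be paid for. Finkelstein and
Badretdinov \cite{FB} and Wolynes \cite{Wolynes} obtained in this way a
time $\exp[cN^{2/3}]$ at the transition point, in place of Levinthal's
exponential in the chain length $N$. This capillarity estimate remains
the standard resolution of Levinthal's paradox \cite{reviews}. Other
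widely used estimates grow still more slowly with $N$ \cite{slower}.

Du, Grosberg and Tanaka \cite{DGT} went further for unfolding. They
observed that the loops in a molten bubble keep their native topology,
so that the free energy of the bubble acquires a positive volume term.
From a scaling argument they concluded that the unfolding time stays as
large as $\exp[cN^{2/3}]$ at finite overheating, whereas a phantom
chain would unfold in a time independent of $N$. That argument leaves
aside the chain ends, as well as nuclei which open into the solvent.

The purpose of this paper is to show that a volume term can control the
entire transition, and that the time is then exponential in $N$ itself.
We prove this for a class of compact folds, with no assumption about
the number, shape or position of the nuclei.

The mechanism is best seen by comparison with a boiling liquid. There
the vapor simply moves away from the interface. In a half-molten
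globule, the denatured material is tied to what remains of the native
phase. If native strands cross the globule in all three directions,
then every possible interface carries many such ties. The molten
strands have to stretch in order to find room, and they lose a finite
entropy per monomer. Related effects are known: the crowding of chains
that leave a polymer crystal \cite{Flory}, and the macroscopic barrier
caused by coherency strain in solids \cite{SK}. Our task is to show
that no arrangement of the two phases escapes this loss.

We model the molecule as a self-avoiding chain of $N=L^3$ monomers on
the cubic lattice, with conformations counted up to translation. The
native fold fills a cube $\Lambda$ of side $L$, and we label each
monomer by its native site. To represent side chain entropy, a
classical source of cooperativity \cite{SF}, we give each monomer one
\emph{ordered} internal state and $q$ \emph{disordered} ones. In the
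native state all monomers are ordered. Two nearest neighbors in
$\Lambda$, consecutive along the chain or not, form a \emph{native
bond} if both are ordered and they are also nearest neighbors in the
current conformation. Let $n$ be the number of ordered monomers and $Q$
the number of native bonds. As in Ref.~\cite{DGT}, we take
\be
H=H_0-P_QQ ,
\ee
where $P_Q$ is the folding pressure, or Go energy \cite{Go}. The term
$H_0$ is arbitrary but weak. It may, for instance, consist of small
heteropolymeric contact energies.

The number ${\cal N}_m$ of $m$-step self-avoiding walks satisfies
${\cal N}_m\ge\mu^m$ and ${\cal N}_m^{1/m}\to\mu$, where $\mu\ge3$ is
the connective constant \cite{MS}. We measure overheating by
\be
h=\ln(q\mu)-3P_Q/T .
\ee

To describe the folds, divide $\Lambda$ into cubic \emph{cells} of a
fixed side $b$. A \emph{row} is a straight line of cells which spans
the cube parallel to one of the three axes. We call a fold \emph{woven}
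if every row contains a \emph{thread}, that is, a piece of the chain
which stays in the row and passes through all of its cells in order.
Nothing is required of the rest of the chain.

Woven folds with $b=8$ exist whenever $8$ divides $L$. To see this,
tile $\Lambda$ by $2\times2\times2$ bricks. In one brick draw the ring
$000$, $100$, $110$, $010$, $011$, $111$, $101$, $001$. Its first six
edges lie in the faces $y=0$, $x=1$, $z=0$, $x=0$, $y=1$, $z=1$,
respectively, and we assign them to these faces. Extend the pattern to
all bricks by mirror reflections. For two adjacent bricks, the edges
assigned to their common face are opposite sides of a unit square, and
we \emph{link} the bricks by replacing these sides with the other two.
Linking along any spanning tree of the bricks produces one ring through
all of $\Lambda$, which crosses each link exactly twice.

Now take brick coordinates modulo $4$ and consider the straight rods
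$(*,1,2)$, $(2,*,1)$, $(1,2,*)$. They are disjoint, and each row of
cells contains one along its length. The remaining bricks are
connected: in each cell they form the outer shell with six holes,
together with $(1,1,1)$ and $(2,2,2)$, which touch the shell. Choose
any spanning tree of the remaining bricks, link the bricks within each
rod, and attach each rod by a single link at one end. The ring runs out
along each rod and back, and the outward part is a thread. Cutting the
ring outside the rods gives a woven fold. The freedom in the tree gives
exponentially many of them.

Fix a small number $0<\theta<1/2$. We call a state \emph{folded} if
$Q>3(1-\theta)N$, \emph{unfolded} if $n<\theta N$, and \emph{mixed}
otherwise. Note that $Q\le3n$. The dynamics may be any Markov chain
which preserves the Boltzmann distribution and never jumps directly
between folded and unfolded states. For large $N$ this condition is
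automatic if internal states change one at a time, \emph{whatever} the
moves of the backbone. Our result is the following.

\emph{Given $b$ and $\theta$, there are constants $c>0$ and $q_0$ with
the following properties. Let $q\ge q_0$, let $N$ be sufficiently large
(depending on $b,\theta,q$), and suppose that $|h|\le c/2$ and
$|H_0|\le cNT/100$. Then, for every woven fold:}

\emph{(i) The mixed states have total equilibrium probability at most
$e^{-cN}$.}

\emph{(ii) A molecule started in the native state stays folded for
$e^{cN}$ steps with probability at least $1-e^{-cN/2}$. A molecule
started in the coil (equilibrium restricted to $n=0$) stays unfolded
for as long, with the same bound on the probability.}

\emph{(iii) Nevertheless, the folded states have total equilibrium
probability at most $e^{-cN/100}$ if $h\ge c/10$. The same is true of
the unfolded states if $h\le-c/10$.}

We begin the proof by separating bulk and interface terms. Put
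\be
I=6n-2Q,\qquad \sigma=P_Q/2T .
\ee
A \emph{configuration} will mean a conformation together with the set
of its ordered monomers. Summed over the disordered internal states,
its Boltzmann weight at $H_0=0$ is
\be
q^{N-n}e^{P_QQ/T}=(q\mu)^Ne^{-hn}\,u,\quad u=\mu^{n-N}e^{-\sigma I}.
\label{weight}
\ee
Call an ordered monomer with fewer than six native bonds a
\emph{defect}. There are at most $I$ defects, and at least one if
$n>0$. We will repeatedly use the fact that a connected subset of
$\Lambda$ without defects is either wholly ordered or wholly
disordered. Distances and diameters are taken in the maximum norm, and
refer to the current conformation unless they are called native.

Next we define the stretching. Cut the chain into consecutive
\emph{blocks} of $m$ steps, leaving a remainder of fewer than $m$
steps. Successive blocks share one monomer, and the constant $m$ will
be chosen later. A block is \emph{free} if all its monomers are
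disordered. Let $S$ be the sum of the diameters of the free blocks. The
heart of the argument is that every mixed configuration of a woven fold
obeys
\be
S+CI\ge 4vN ,
\label{geom}
\ee
where $C$ depends only on $b$ and $m$, while $v>0$ depends only on $b$
and $\theta$. It is essential that $v$ does not depend on $m$. For a
liquid and its vapor one would have only the isoperimetric bound
$I\gtrsim N^{2/3}$.

To prove Eq.~(\ref{geom}), we first distribute $S$ among the cells.
Give each step of a free block of diameter $d$ the length $d/m$, and
give every other step the length $1$. No length exceeds $1$. The
diameter of any piece of the chain is at most its total length plus
$2m$, the extra term accounting for two incomplete blocks. Assign to
each monomer the length of the step that follows it, and assign $1$ to
the last monomer.

Call a cell \emph{intact} if all its monomers are ordered and none is a
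defect. The monomers of an intact cell form a set of diameter at most
$3b$. Define the \emph{load} $W$ of an intact cell to be zero, and that
of any other cell to be the sum of the lengths assigned to its
monomers. The total load satisfies
\be
W(\Lambda)\le S+(b^3+2m)I+m .
\label{load}
\ee
Indeed, cells with defects contribute at most $b^3I$, and the other
nonintact cells are wholly disordered. A step following a disordered
monomer lies in a free block, in the remainder, or in one of the at
most $2I$ blocks that contain a defect.

We now show that a region in which a small fixed fraction of the cells
is intact must be heavily loaded. Introduce the constants
\begin{gather*}
D=11b^3,\qquad \eta=\left[12(15D)^3+6\right]^{-3},\\
p=48/\eta,\qquad a=4^{-p}\eta/24 ,
\end{gather*}
which depend only on $b$, and put $R_0=2^pm$. Let $K$ be a cube of
$R^3$ cells, of which $J$ are intact. We claim that
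\be
R\ge R_0,\quad \frac{\eta}{2}\le\frac{J}{R^3}\le2\eta
\quad\Longrightarrow\quad W(K)\ge aR^3 .
\label{local}
\ee
Suppose instead that $W(K)<aR^3$. We will find that the threads cannot
fit into the space available to them. For this argument, rows and
threads are restricted to $K$.

We first select a scale $s$. There are $p$ powers of two in the
interval $2^{-p}R<s\le R$, all larger than $m$. For a row with $k$
intact cells, the sum of $k/s$ over those $s$ which exceed $k$ is at
most $2$. There are $3R^2$ rows. Hence, for one of these values of $s$,
the rows with fewer than $s$ intact cells contain altogether at most
$6R^2s/p=\eta sR^2/8$ intact cells. Fix this $s$. At most $3aR^3/s$
rows have load above $s$, and they contain at most
$3aR^4/s\le\eta sR^2/8$ cells. Call a row \emph{good} if it has at
least $s$ intact cells and load at most $s$. Call an intact cell
\emph{exceptional} if one of its three rows is not good. The number $E$
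of exceptional cells then obeys
\be
E\le\eta sR^2/4 .
\label{exc}
\ee

Cut each good row into \emph{segments} of consecutive cells, each
containing between $s$ and $2s$ intact cells. The \emph{body} of a
segment consists of the monomers of its intact cells and the part of
the row's thread that lies in the segment. This part of the thread has
length at most $2sb^3+s$, and it meets each of the intact cells. The
body therefore has diameter at most
\be
2sb^3+s+2m+6b\le Ds .
\label{body}
\ee

Here the three directions of the weave come into play. Starting from an
intact cell, jump to a uniformly chosen intact cell of the same segment
along $x$, then do the same along $y$, and then along $z$. If the
relevant row is not good, stay in place. Each jump preserves the
uniform distribution on intact cells. Say that the trip fails if any of
its three jumps starts at an exceptional cell. The failure
probabilities of all starting cells add up to at most $3E$. Thus all
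but at most $6E$ intact cells have failure probability at most $1/2$,
and we call these cells \emph{central}. Each successful trip from a
given cell has probability at most $s^{-3}$. It is also determined by
its endpoint, since the three jumps change different coordinates. From
a central cell one therefore reaches at least $s^3/2$ different intact
cells.

Mark one monomer in each intact cell. By Eq.~(\ref{body}), the marker
of a central cell has at least $s^3/2$ markers within distance $3Ds$.
Choose a maximal family of central markers whose mutual distances
exceed $6Ds$. The balls of radius $3Ds$ around them are disjoint, so
the family has at most $2J/s^3$ members. By maximality, the body of
every segment that contains a central cell lies within $7Ds$ of a
member. Since a lattice site holds at most one monomer, all these
bodies together contain at most
\be
(2J/s^3)(14Ds+1)^3\le4(15D)^3\eta R^3
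\label{room}
\ee
monomers.

We can now count the good rows in two ways. If every segment of a good
row contains a central cell, then its thread supplies at least $R$ of
the monomers counted in Eq.~(\ref{room}). Each monomer belongs to three
rows, so there are at most $12(15D)^3\eta R^2$ such rows. Every other
good row contains at least $s$ intact cells that are not central, so
there are at most $18E/s<5\eta R^2$ of them. By the choice of $\eta$,
the total is less than $\eta^{2/3}R^2$. On the other hand,
Eq.~(\ref{exc}) and $s\le R$ leave at least $\eta R^3/4$ intact cells
all of whose rows are good. The Loomis--Whitney inequality \cite{LW}
states that the product of the sizes of the three axial projections of
a finite set in $\mathbb Z^3$ is at least the square of its size. Hence
there are at least $3(\eta/4)^{2/3}R^2>\eta^{2/3}R^2$ good rows. This
contradiction proves Eq.~(\ref{local}).

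In a general mixed configuration the two phases may interpenetrate on
many scales, so we must look for the cubes to which Eq.~(\ref{local})
applies. If the fraction of intact cells in $\Lambda$ is at least
$\eta$, let $U$ be the set of nonintact cells. Otherwise, let $U$ be
the set of intact cells. In both cases
\be
|U|\ge\theta N/b^3-I .
\label{U}
\ee
Indeed, the intact cells contain at least $n-b^3I$ monomers, with
$n\ge\theta N$. The nonintact cells contain all disordered monomers,
whose number is $N-Q/3-I/6\ge\theta N-I/6$.

Around any cell of $U$, grow nested cubes of side $R=1,2,\ldots,L/b$
cells, ending with $\Lambda$. The fraction of intact cells changes by
at most $3/R$ on going from $R-1$ to $R$. By the definition of $U$, it
crosses $\eta$ at some step. The cube $K$ reached at that step has an
intact fraction within $3/R$ of $\eta$. It contains cells of both
kinds, and hence a defect. If $R\ge R_0$, then Eq.~(\ref{local})
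applies, because $R_0\ge6/\eta$. Whether $R$ is large or small, $R^3$
is thus at most $W(K)/a$ plus $R_0^3$ times the number of defects in
$K$.

Go through all these cubes in order of decreasing size, and keep each
one that is disjoint from those already kept. The retained cubes, when
enlarged three times about their centers, cover $U$; this is Vitali's
covering argument. It follows that
\be
|U|\le27\left[W(\Lambda)/a+R_0^3I\right].
\ee
Together with Eqs.~(\ref{load}) and (\ref{U}) and $I\ge1$, this proves
Eq.~(\ref{geom}) with $v=a\theta/(108b^3)$.

It remains to convert stretching and interface into free energy. For
$\lambda\ge0$ put
\be
z_\lambda=\mu^{-m}\sum_\gamma e^{\lambda\,{\rm diam}\,\gamma}\ge1 ,
\ee
where $\gamma$ runs over the $m$-step self-avoiding walks. Let
$\sigma_1=54\ln(49\cdot12^{m+1})$. We show by a Peierls-type count
that, for any fold, the sum over all configurations satisfies
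\be
\sum\mu^{n-N}e^{\lambda S-\sigma_1I}\le49\cdot12^m(z_\lambda+1)^{N/m}.
\label{count}
\ee

Call a block \emph{rigid} if it is wholly ordered and no defect lies
within native distance $1$ of it. A run of consecutive rigid blocks has
at most $48$ possible shapes. To check this, take a monomer $x$ of the
run. Each native unit square with a corner at $x$ has all four of its
bonds, so it is also a unit square in the current conformation. The six
bonds of $x$ point in six different directions, and natively
perpendicular ones remain perpendicular. They are therefore obtained
from their native directions by one of the $48$ symmetries of the cube.
The next monomer has the same symmetry, because the two share a bond
and opposite sides of a square are parallel. One symmetry thus
determines the whole run.

Call a block \emph{irregular} if it is neither free nor rigid. Such a
block has a monomer within native distance $1$ of a defect, so the
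number $X$ of irregular blocks is at most $2\cdot27\,I$. We may
therefore replace $e^{-\sigma_1I}$ by $e^{-\sigma_1X/54}$. We may also
replace $\mu^{n-N}$ by a factor $\mu^{-m}$ for each free block, and
drop the remaining constraints between blocks. Each of these changes
increases the sum. An irregular block has at most
$6^m2^{m+1}\le12^{m+1}$ choices of shape and ordered monomers, and the
remainder has at most $12^m$. A free and a rigid block cannot be
consecutive, so the other blocks form at most $X+1$ runs, each entirely
free or entirely rigid. A run of $k$ blocks contributes at most
$z_\lambda^k+48\le49z_\lambda^k$. With $M\le N/m$ blocks in all, the
sum is at most
\[
49\cdot12^m\sum_{X}\binom{M}{X}z_\lambda^{M-X}
\left(49\cdot12^{m+1}e^{-\sigma_1/54}\right)^X .
\]
The last bracket equals $1$, which gives Eq.~(\ref{count}).

The entropic price of stretching is supplied by the theorem of
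Duminil-Copin and Hammond \cite{DCH}: for every $v>0$ there is a
$\lambda>0$ such that, for all large $m$, at most a fraction
$e^{-\lambda m}$ of the $m$-step self-avoiding walks have diameter $vm$
or more. Apply it with the $v$ of Eq.~(\ref{geom}), decrease $\lambda$
if necessary so that $\lambda\le1$, and set $c=\lambda v/2$. No
diameter exceeds $m$, so
\[
z_\lambda\le\mu^{-m}{\cal N}_m\left(e^{\lambda vm}+1\right).
\]
Since ${\cal N}_m^{1/m}\to\mu$, we can now fix $m$ so large that
$z_\lambda+1\le e^{2\lambda vm}$ and $z_0+1\le e^{cm/200}$. This fixes
$C$ and $\sigma_1$. Finally, $\sigma=[\ln(q\mu)-h]/6$, and we choose
$q_0$ so that $\sigma\ge\sigma_1+\lambda C$ for all $q\ge q_0$ and
$|h|\le c/2$.

For a mixed configuration, Eq.~(\ref{geom}) gives
$u\le e^{-4\lambda vN}\mu^{n-N}e^{\lambda S-\sigma_1I}$. Using
Eq.~(\ref{count}), first with this $\lambda$ and then with $\lambda=0$,
we obtain for large $N$
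\be
\sum_{\rm mixed}u\le e^{-3cN},\qquad\sum_{\rm all}u\le e^{cN/100}.
\label{main}
\ee

Statements (i)--(iii) now follow from Eq.~(\ref{weight}). Measure all
weights in units of $(q\mu)^N$. The term $H_0$ changes them by a factor
between $e^{-0.01cN}$ and $e^{0.01cN}$. The native state has $I=6L^2$,
and the coil has ${\cal N}_{N-1}\ge\mu^{N-1}$ conformations. Thus
\begin{align}
Z_{\rm mixed}&\le e^{-2.99cN+|h|N},\nonumber\\
Z_{\rm native}&\ge e^{-hN-0.01cN-6\sigma L^2},\\
Z_{\rm coil}&\ge\mu^{-1}e^{-0.01cN}.\nonumber
\end{align}
For large $N$, the ratio of the first weight to either of the other two
is below $e^{-3cN/2}$. This proves (i). Let $\pi$ be the Boltzmann
distribution, and start the dynamics from $\pi$ restricted to a set
$G$. Since $\pi$ is stationary, the distribution at every later time is
bounded by $\pi/\pi(G)$. The probability of visiting a mixed state
within $t$ steps is therefore at most $tZ_{\rm mixed}/Z_G$. Neither
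phase can be left without such a visit, which proves (ii). If
$h\ge c/10$, the folded states, which have $n>N/2$, weigh at most
$e^{0.02cN-hN/2}$. If $h\le-c/10$, the unfolded states weigh at most
$e^{0.02cN+|h|N/2}$. Dividing by $Z_{\rm coil}$ and $Z_{\rm native}$,
respectively, we get at most $e^{-0.02cN+o(N)}$. This proves (iii).

The power of $N$ cannot be raised. Consider Metropolis dynamics with
single changes of internal state and with pivot moves, which connect
all conformations \cite{pivot}. The mean return time to a state $j$ is
$1/\pi_j$. If $j$ goes to $i$ with probability $w_{ji}>0$, the mean
passage time from $i$ to $j$ is therefore at most
$1/(\pi_jw_{ji})=e^{O(N)}$. Any two states are joined by at most
$e^{O(N)}$ such passages. For this dynamics, the mean folding and
unfolding times $\tau$ thus satisfy
\be
\tfrac12e^{cN}\le\tau\le e^{c'N}
\ee
throughout the interval $|h|\le c/2$, with $c'$ independent of $N$.

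The internal states are only one way to obtain cooperativity, and
many-body native energies \cite{KC} serve equally well. Take an
ordinary lattice chain with a woven fold. Call a monomer \emph{settled}
if all pairs of native neighbors within native distance $\rho$ of it
are in contact. Let $H=-PY$, where $Y$ is the number of settled
monomers, and put $h=\ln\mu-P/T$. Fix $\theta<1/4$, take $c$ and
$\sigma$ for which Eq.~(\ref{main}) holds, and fix an integer
$\rho\ge600\sigma/c$. Let $A_k$ be the set of monomers within native
distance $k$ of a settled one. For some $0\le k<\rho$ we have
$|A_{k+1}\setminus A_k|\le N/\rho$. Declaring this $A_k$ to be ordered
gives a configuration with $n\ge Y$ and $I\le6N/\rho+6L^2$. If
$2\theta\le Y/N\le1-2\theta$, then this configuration is either mixed
or has $n\ge Y+\theta N$. The sum of $\mu^{Y-N}$ over such
conformations is therefore at most
\[
e^{0.01cN+6\sigma L^2}\left(e^{-3cN}+\mu^{-\theta N}e^{0.01cN}\right)
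\le e^{-2cN},
\]
where we used $c<\theta/200$. For $|h|\le c/2$, their weight is then at
most $e^{-3cN/2}$ times that of the native conformation. Local Monte
Carlo moves change $Y$ by a bounded amount and cannot skip this range,
so unfolding again takes exponentially long.

It is instructive to see where the capillarity estimate does apply.
Return to the first model, and take a fold that fills $\Lambda$ one
layer after another. Keep its first $n$ monomers native, and let the
disordered rest of the chain stay above the last occupied layer. Then
$I\le48L^2$, and the tail has at least $\mu^{N-n}e^{-O(\sqrt N)}$
conformations by the Hammersley--Welsh bound on walks in a half-space
\cite{MS}. At every $n$, the sum of $u$ is now at least
$\exp[-O(N^{2/3})]$, in contrast with Eq.~(\ref{main}). This is the
pathway of Ref.~\cite{FB}. The two molecules have the same length,
native shape and energy parameters, and differ only in the route of the
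chain through the cube.

Exponents linear in $N$ have appeared before in approximate treatments:
in mean field theory \cite{BW}, in estimates based on the number of
native contacts \cite{Makarov}, and as a small correction for the
search for the correct knot \cite{FBknot}. These treatments do not
exclude a faster route by nucleation, whereas Eq.~(\ref{main}) excludes
every route. Our result supports the view of Ref.~\cite{DGT} that chain
connectivity produces a volume term which survives finite overheating,
and for woven folds it raises the exponent from $N^{2/3}$ to $N$. The
origin of the term is different, however. We used excluded volume but
never conservation of topology, so a chain whose moves let it pass
through itself obeys the same lower bound.

In summary, a strongly cooperative molecule with a woven fold has no
phase segregated states of low free energy, and it needs a time
exponential in its length both to fold and to unfold. The
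$\exp[cN^{2/3}]$ law is therefore not a general property of compact
native structures, even with purely native interactions. The result is
asymptotic: our $c$ is very small and $q_0$ is very large, and we make
no numerical claim for proteins of natural size. It remains open
whether the barrier is also extensive in the plain pairwise Go model,
and whether topological constraints make it extensive for a typical
compact fold.

\end{document}
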